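\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\BB}{\mathcal B}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fsl}{\mathrm{sl}}
\newcommand{\fgl}{\mathrm{gl}}
\newcommand{\fsp}{\mathrm{sp}}
\newcommand{\fso}{\mathrm{so}}
\newcommand{\Omin}{\OO_{\min}}
\newcommand{\Oms}{\OO_{\mathrm{ms}}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
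\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Bounded subalgebras and multiplicity free modules]
{Bounded Subalgebras and Multiplicity Free Generalized Harish-Chandra Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B10, Secondary 17B35, 22E46}

\begin{abstract}
Let $\fg$ be a complex reductive Lie algebra. A reductive in $\fg$ subalgebra
$\fk$ is bounded if some infinite dimensional simple $(\fg,\fk)$-module has
uniformly bounded $\fk$-multiplicities. We prove the conjecture of Penkov and
Serganova that every bounded subalgebra admits an infinite dimensional simple
multiplicity free module (Theorem \ref{thConj}). For $\fg$ simple and simply
laced we show that a proper subalgebra is bounded if and only if it acts
coisotropically on the minimal nilpotent orbit (Corollary \ref{corADE}). Both
statements were known for $\fg=\fsl(n)$. As an application we determine the
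bounded reductive maximal subalgebras of all simple Lie algebras.
\end{abstract}
\maketitle

\section{Introduction}

Let $\fg$ be a complex reductive Lie algebra and let $\fk$ be a reductive in
$\fg$ subalgebra. Following I.~Penkov and V.~Serganova, \cite{PS}, we call a
$(\fg,\fk)$-module \emph{bounded} if its $\fk$-multiplicities have a common
finite bound, and we call $\fk$ \emph{bounded} if some infinite dimensional
simple $(\fg,\fk)$-module is bounded. It is shown in \cite{PS} that a bounded
subalgebra satisfies $r_\fg\leq b_\fk$, where $2r_\fg$ is the least dimension of
a non-zero nilpotent orbit in $\fg$ and $2b_\fk=\dim\fk+\operatorname{rk}\fk$.
The same paper gives a sufficient condition in terms of spherical actions on
flag varieties, and proves that the inequality is sufficient for reductive
maximal subalgebras of $\fsl(n)$. Conjecture 6.6 of \cite{PS} asserts that every
bounded subalgebra admits an infinite dimensional simple \emph{multiplicity
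free} module.

For $\fg=\fsl(n)$, A.~Petukhov proved the conjecture and found all bounded
subalgebras, \cite{P1}. For arbitrary $\fg$ he later showed that a simple
$(\fg,\fk)$-module is bounded exactly when $\fk$ acts coisotropically on the
associated variety of its annihilator, \cite{P2}; see \cite{Ki} for an extension
to real reductive groups. This criterion tests a given module. It does not say
which modules exist, nor how large their multiplicities are. To our knowledge
the conjecture has remained open in general.

Our first main result is that the conjecture holds for every reductive $\fg$
(Theorem \ref{thConj}). Our second main result is a condition which is both
necessary and sufficient: if $\fg$ is simple of type $A$, $D$ or $E$, then
$\fk\neq\fg$ is bounded if and only if it acts coisotropically on the minimal
nilpotent orbit (Corollary \ref{corADE}). For any simple $\fg$, the same
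condition on the minimal special orbit characterizes the existence of infinite
dimensional simple bounded modules with integral central character (Theorem
\ref{thCrit}).

The proofs have two ingredients. In Section \ref{secFirst} we use Harish-Chandra
bimodules to move the annihilator of a bounded module to an ideal which forces
all multiplicities to be at most one. In Section \ref{secCon} we construct a
$(\fg,\fk)$-module attached to the minimal special orbit whenever $\fk$ contains
no regular nilpotent element.

The last section classifies the bounded reductive maximal subalgebras of all
simple Lie algebras. The inequality $r_\fg\leq b_\fk$ turns out to be
sufficient, apart from certain tensor product subalgebras and one subalgebra of
$F_4$. For instance, $G_2\oplus F_4$ is bounded in $E_8$, although its Borel
subalgebra is too small to have an open orbit on a flag variety of $E_8$. The
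exceptions show that Corollary \ref{corADE} fails in type $C$. We do not
classify the non-maximal bounded subalgebras in types $B$, $C$ and $F_4$.

\section{Notation}

The ground field is $\CC$, and $U=U(\fg)$. A $(\fg,\fk)$-module is a
$\fg$-module of the form $M=\bigoplus_r V^r\otimes M^r$, where $V^r$ runs over
the simple finite dimensional $\fk$-modules and $M^r=\Hom_\fk(V^r,M)$. If $M$ is
simple, each non-zero $M^r$ is a simple $U^\fk$-module, \cite[Lemma 3.3]{PS}.

The center of $\fg$ acts by scalars on a simple module $M$. The center of the
algebraic hull of $\fk$ is central in $U^\fk$, so it acts by scalars on each
$M^r$. Hence multiplicities do not change if we project $\fk$ to $[\fg,\fg]$ and
pass to the algebraic hull. From now on $\fg$ is semisimple with adjoint group
$G$, and $\fk$ is the Lie algebra of a connected reductive subgroup
$K\subset G$.

We fix Cartan subalgebras $\ft\subset\fh$ of $\fk$ and $\fg$. The roots, the
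Weyl group and the weight lattice of $\fg$ are $\Delta$, $W$ and $P$. We
identify $\fg,\fk,\fh,\ft$ with their duals via the Killing form. The moment map
for $K$ is then the orthogonal projection $\mu:\fg\to\fk$. By $\rho_\fk$ we
denote the half-sum of the positive roots of $\fk$. For a symplectic vector
space $V$, $A(V)$ is its Weyl algebra; it contains $\fsp(V)$ as the space of
symmetrized quadratic elements.

The associated variety of a primitive ideal is the closure of a nilpotent orbit,
\cite{J3}. For the annihilator of a simple module $M$ we denote this orbit by
$\OO_M$. It is zero if and only if $\dim M<\infty$. For simple $\fg$, $\Omin$ is
the minimal non-zero orbit and $\Oms$ is the minimal non-zero special orbit, see
\cite{CM}. We have $\dim\Oms=2h-2$, where $h$ is the Coxeter number, and
$\Oms=\Omin$ if $\fg$ is simply laced. We call a non-zero nilpotent orbit
\emph{thin} if its closure does not contain $\Oms$. The thin orbits are the
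orbits $(2^{2k},1^l)$ in type $B$, the minimal orbits in types $C$ and $F_4$,
and the orbits of dimension $6$ and $8$ in $G_2$.

\section{Preliminary Results}

A nilpotent orbit is \emph{$K$-coisotropic} if its generic $K$-orbits are
coisotropic for the Kirillov--Kostant form.

\begin{theorem}\label{thKnown}
Let $M$ be a simple $(\fg,\fk)$-module and $\OO$ a nilpotent orbit.
\begin{itemize}
\item[(a)] $M$ is bounded if and only if $\OO_M$ is $K$-coisotropic.
\item[(b)] If $M$ is bounded, then $\OO_M\cap\fk^\perp$ contains a spherical
$K$-orbit of dimension $\frac12\dim\OO_M$ whose closure is a cone.
\item[(c)] $\OO$ is $K$-coisotropic if and only if $\CC[\overline\OO]^K$ is
Poisson commutative. In this case all orbits in $\overline\OO$ are
$K$-coisotropic.
\end{itemize}
\end{theorem}

Statement (a) is \cite[Theorem 3.1]{P2}, and (b) is shown in the proof of
\cite[Proposition 5.1]{P2}. Statement (c) follows from work of I.~Losev,
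\cite{L1}; see \cite[Section 2]{AP} or \cite[Section 9]{Ki}. The next lemma is
also well known.

\begin{lemma}\label{leDim}
Let $Y=\overline{\mu(\OO)}$. Then $\dim Y+\dim Y/\!/K\leq\dim\OO$, with equality
if and only if $\OO$ is $K$-coisotropic. In the latter case $\dim\OO\leq2b_\fk$.
\end{lemma}
\begin{proof}
Let $E=[\fk,x]$ for a generic $x\in\OO$. The kernel of $d_x\mu$ is the
skew-orthogonal complement $E^\angle$. Hence $\dim Y=\dim E$, and the
codimension of $K\mu(x)$ in $Y$, which is $\dim Y/\!/K$, equals
$\dim(E\cap E^\angle)$. Finally, $\dim E+\dim E^\angle=\dim\OO$.
\end{proof}

\begin{lemma}\label{leSS}
Let $\fg$ be simple and let $\Phi\subset\Delta$ be a subsystem of long roots, of
type $A_1$ or $A_2$. Assume that $\fg^\beta\subset\fk^\perp$ for all
$\beta\in\Phi$; this holds if no $\beta|_\ft$ is zero or a root of $\fk$. Let
$\fa\subset\ft$ be the span of $\Phi|_\ft$, and let $n(\fa)$ be the number of
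positive roots of $\fk$ not orthogonal to $\fa$. Then
$\fa\subset\mu(\overline{\Omin})$. If $\dim\fa+n(\fa)=r_\fg$, then $\Omin$ is
$K$-coisotropic.
\end{lemma}
\begin{proof}
The root spaces of $\Phi$ generate $\fsl(2)$ or $\fsl(3)$, whose matrices of
rank one lie in $\Omin$. Such matrices have arbitrary traceless diagonal parts,
and $\mu$ annihilates their off-diagonal parts. This proves the first claim. As
$\dim K\fa=\dim\fa+2n(\fa)$, the second follows from Lemma \ref{leDim}.
\end{proof}

\begin{lemma}\label{leRes}
Let $\Gamma$ be a finite group of automorphisms of $\fg$ and let $\fg'$ be a
semisimple ideal of $\fg^\Gamma$. Then the restriction map
$\CC[\fg]^\Gamma\to\CC[\fg']$ preserves Poisson brackets.
\end{lemma}
\begin{proof}
The gradients of $\Gamma$-invariants $f_1,f_2$ at $x\in\fg'$ lie in
$\fg^\Gamma$. Hence $(x,[\nabla f_1,\nabla f_2])$ depends only on their
components in $\fg'$.
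\end{proof}

\section{First results on multiplicity free modules}\label{secFirst}

Call a primitive ideal $I\subset U$ \emph{tame} if $U/I$ has an exhaustive
algebra filtration, indexed by $\ZZ_{\geq0}$, whose associated graded algebra is
a commutative domain. The filtration need not be related to the standard one.
For example, $I$ is tame if $U/I$ acts faithfully by differential operators on
an irreducible variety.

\begin{lemma}\label{leTame}
A simple bounded $(\fg,\fk)$-module $M$ with tame annihilator is multiplicity
free.
\end{lemma}
\begin{proof}
The domain $R=(U/\Ann M)^\fk$ embeds in $\prod_r\End M^r$. Hence it satisfies a
polynomial identity, as observed in \cite{PS}. By Posner's theorem its central
localization $D$ is a division algebra of finite dimension over its center. The
filtration degree extends from $R$ to $D$. It is additive on products, and
$\deg[u,a]<\deg u+\deg a$. Therefore $\deg(uau^{-1}-a)<\deg a$ for all non-zero
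$a,u\in D$.

Suppose that $a\in D$ is not central, and let $m$ be the degree of its minimal
polynomial over the center. After adding a central element to $a$, we may assume
that this polynomial has no term of degree $m-1$. By Wedderburn's factorization
theorem, \cite[Section 16]{La}, it equals $(t-a_1)\cdots(t-a_m)$ for some
conjugates $a_i$ of $a$. Then $\sum a_i=0$, so $ma=\sum(a-a_i)$ has smaller
degree than $a$, which is absurd. Thus $R$ is commutative, and its simple
modules $M^r$ are one dimensional.
\end{proof}

We recall some facts on primitive ideals from \cite[Chapters 6, 7, 14]{Ja},
\cite{BV} and \cite{J3}. Let $L(\lambda)$ be the simple module with highest
weight $\lambda-\rho$, and let $I=\Ann L(\lambda)$. The coset
$\Lambda=\lambda+P$ has an integral root system $\Delta_\Lambda$ with Weyl group
$W_\Lambda$. The Goldie rank polynomial of $I$ generates a special
representation $\sigma$ of $W_\Lambda$. We call the pair $(\Lambda,\sigma)$, up
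to $W$-conjugacy, the \emph{class} of $I$. The truncated induction
$j_{W_\Lambda}^W\sigma$ is the Springer representation of the orbit $\OO$ of
$I$, normalized so that the zero orbit corresponds to $\sgn$. We say that the
class \emph{lies over} $\OO$. If $\OO_\sigma$ is the special orbit attached to
$\sigma$ in the Lie algebra with roots $\Delta_\Lambda$, then
\begin{equation}\label{eqDim}
\dim\OO=|\Delta|-|\Delta_\Lambda|+\dim\OO_\sigma .
\end{equation}
The \emph{integral} classes, those with $\Lambda=P$, are in bijection with the
special orbits.

\begin{lemma}\label{leMove}
Let $M$ be a simple bounded $(\fg,\fk)$-module. Every primitive ideal $J$ in the
class of $I=\Ann M$ is the annihilator of a simple bounded $(\fg,\fk)$-module.
\end{lemma}
\begin{proof}
Call two ideals adjacent if they are the left and the right annihilator of a
simple Harish-Chandra bimodule. This relation is symmetric, since the Chevalley
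anti-automorphism preserves primitive ideals. Let $\lambda\in\Lambda$ be regular
dominant and $w\in W_\Lambda$. The annihilators of $L(w\lambda)$ and of its
non-zero translates to dominant weights of $\Lambda$ are adjacent to
$\Ann L(w^{-1}\lambda)$, \cite[Chapter 7]{Ja}. The elements $w$ with a given
$\sigma$ form a two-sided cell, and two-sided cells are generated by left cells
and inversion. So $I$ and $J$ are joined by a chain of adjacent ideals. We may
therefore assume that a simple Harish-Chandra bimodule $X$ has left annihilator
$J$ and right annihilator $I$.

The bimodule $X$ is finitely generated on both sides. It is not a torsion right
$U/I$-module, as otherwise one regular element would annihilate it. Mapping $X$
to the Goldie quotient ring and clearing denominators, we get a non-zero
homomorphism of right modules $\varphi:X\to U/I$. Since $\varphi(X)M\neq0$, we
have $X\otimes_UM\neq0$. This module is a quotient of $E\otimes M$ for a finite
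dimensional $\fg$-module $E$, so it is finitely generated and bounded. Let $N$
be a simple quotient. Then $J\subset\Ann N$. The map $X\to\Hom_\CC(M,N)$ is
non-zero, hence injective, and so $\Ann N\subset J$.
\end{proof}

Call a class \emph{good} if it contains a tame ideal. A class for a direct sum
of Lie algebras is good if its components are good. Lemmas \ref{leTame} and
\ref{leMove} give the following.

\begin{corollary}\label{corGood}
If the annihilator of a simple bounded $(\fg,\fk)$-module lies in a good class,
then this class contains the annihilator of a simple multiplicity free
$(\fg,\fk)$-module.
\end{corollary}

Call $(\Lambda,\sigma)$ \emph{induced} if $\Delta_\Lambda$ contains the roots of
a Levi subalgebra $\fl\subset\fg$ and $\sigma=j_{W_\fl}^{W_\Lambda}\sgn$. An
induced class lies over a Richardson orbit, which is special. Conversely, the
integral class over a Richardson orbit is induced.

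\begin{lemma}\label{leGood}
An induced class is good. A class which is the only one over its orbit is good.
\end{lemma}
\begin{proof}
In the first case $\Lambda$ contains characters of $\fl$. The module
parabolically induced from a sufficiently antidominant one is simple. Its Goldie
rank polynomial is proportional to the Weyl dimension polynomial of $\fl$, so
its annihilator $I$ lies in the given class. The algebra $U/I$ embeds in a Weyl
algebra, \cite{Co}, hence $I$ is tame.

For the second claim we use that, for every nilpotent orbit $\OO$, the algebra
$\CC[\OO]$ has a $G$-equivariant filtered quantization $\mathcal A$ with a
quantum comoment map $U\to\mathcal A$, \cite{L2}. The kernel of this map is a
primitive ideal with orbit $\OO$, and it is tame.
\end{proof}

\begin{theorem}\label{thSph}
Let $\fg$ be simple. Every class $(\Lambda,\sigma)$ over a spherical nilpotent
orbit $\OO$ is good, except possibly when
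\begin{itemize}
\item[(a)] $\fg=F_4$ and $\dim\OO=28$;
\item[(b)] $\fg=\fsp(2n)$, $\OO=(2^k,1^{2n-2k})$ with $k\geq3$, and the weights
in $\Lambda$ have both integer and non-integer coordinates.
\end{itemize}
In particular all classes over thin orbits are good. Moreover, only one class
lies over the minimal orbit of $\fsp(2n)$, $n\geq2$.
\end{theorem}
\begin{proof}
We use D.~Panyushev's list of spherical nilpotent orbits, \cite{Pa}. In type $A$
every class is induced.

Let $\fg$ be exceptional, and exclude (a). The cosets $\Lambda$ are the points
of a maximal torus of the adjoint dual group, and $c=|\Delta|-|\Delta_\Lambda|$
is the dimension of the conjugacy class of $\Lambda$. The table lists the
remaining non-zero spherical orbits, and the centralizers of those
$\Lambda\neq P$ for which $c$ is small enough to occur in \eqref{eqDim}.
\[
\begin{array}{c|l|l}
\fg&\dim\OO&\text{centralizer }(c)\\ \hline
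G_2&6,\ 8&A_2\ (6),\quad 2A_1\ (8)\\
F_4&16,\ 22&B_4\ (16)\\
E_6&22,\ 32,\ 40&D_5\ (32),\quad A_5+A_1\ (40)\\
E_7&34,\ 52,\ 54,\ 64,\ 70&E_6\ (54),\quad D_6+A_1\ (64),\quad D_6\ (66),\quad A_7\ (70)\\
E_8&58,\ 92,\ 112,\ 128&E_7+A_1\ (112),\quad E_7\ (114),\quad D_8\ (128)
\end{array}
\]
No positive difference $\dim\OO-c$ is the dimension of a nilpotent orbit for
$\Delta_\Lambda$. So a non-integral class has $\sigma=\sgn$ and $\dim\OO=c$. For
the Levi subsystems $D_5\subset E_6$ and $E_6\subset E_7$ such a class is
induced. In the other cases the centralizer is semisimple and determines
$\Lambda$ up to $W$, and $\OO$ is not special; hence the class is the only one
over $\OO$. It follows also that an integral class is either induced or the only
one over its orbit. Lemma \ref{leGood} applies in all cases.

Let $\fg$ be of type $B_n$, $C_n$ or $D_n$. Representations of $W$ are labelled
by pairs of Young diagrams, unordered in type $D$. We record a pair by its
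column lengths, so that $\sgn=[\ |\,n]$. By \cite[13.3]{Ca}, the spherical
orbits have the following Springer representations:
\[
\begin{array}{lll}
B_n:&(2^{2k},1^l)\mapsto[\ |\,k,n-k],&(3,2^{2k},1^l)\mapsto[k+1\,|\,n-k-1];\\
D_n:&(2^{2k},1^l)\mapsto[n-k\,|\,k],&(3,2^{2k},1^l)\mapsto[k+1,n-k-1\,|\ ];\\
C_n:&(2^k,1^l)\mapsto[d\,|\,c],&c+d=n,\quad k=\min(2d,2c+1).
\end{array}
\]
Each of them has at most two columns in all.

Divide the coordinates of $\lambda\in\Lambda$ into blocks according to their
images in $(\CC/\ZZ)/\pm1$. The blocks with images $0$ and $\frac12$ give
factors of $\Delta_\Lambda$ of types $B,B$ in $B_n$, of types $C,D$ in $C_n$,
and of types $D,D$ in $D_n$. Any other block of size $e$ gives a factor
$A_{e-1}$. Truncated induction collects the columns contributed by the blocks,
see \cite[11.4]{Ca}. A factor $A_{e-1}$ with $e\geq2$ contributes at least two
columns. If it occurs, it is therefore the only block, and the class is induced.
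Otherwise there is a single block with image $0$ or $\frac12$, or there are two
blocks contributing one column each.

A special representation with one column is either $\sgn$ or the trivial
representation for a block of size one. Suppose the latter occurs. The above
list then forces the other block to be the Levi subsystem $B_{n-1}$, $C_{n-1}$
or $D_{n-1}$ respectively, with the representation $\sgn$. So the class is again
induced. We are left with the case of a single block with image $0$ or
$\frac12$, and with the case where $\sigma=\sgn$ and $\Delta_\Lambda$ is
\begin{equation}\label{eqTwo}
B_c+B_d\ \ (c,d\geq1),\qquad D_c+D_d\ \ (c,d\geq2),\qquad
C_c+D_d\ \ (c\geq1,\ d\geq2).
\end{equation}

In types $B$ and $D$, the orbit of a class \eqref{eqTwo} is not special, and it
determines the set $\{c,d\}$. Since $(\frac12,\dots,\frac12)\in P$, it determines
the class. For the same reason a class with a single block is integral, and so
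it is induced or the only one over its orbit. Thus all classes are good.

In type $C$ the classes \eqref{eqTwo} fall under (b). Consider a single block.
If $k=n$, the class is induced from $\fgl(n)$. Let $k<n$. For the image $0$ the
representation $[d\,|\,c]$ must be special, i.e. $d\leq c+1$, so $k$ is even.
For the image $\frac12$ it must be truncated induced from $D_n$, i.e. $d\geq c$,
so $k$ is odd. Hence $\Lambda=(\frac k2,\dots,\frac k2)+P$, and $k$ determines
the class. The module $\CC[\mathrm{Mat}_{k\times n}]^{O(k)}$ is simple, with
highest weight $-(\frac k2,\dots,\frac k2)$ and orbit $(2^k,1^{2n-2k})$, see
\cite{KV}. So its annihilator lies in this class. It is tame, because $\fg$ acts
by differential operators on the irreducible variety
$\mathrm{Mat}_{k\times n}/\!/O(k)$. For $k=1$ the orbit is not special, so there
is no other class over it.
\end{proof}

\section{Two constructions of $(\fg,\fk)$-modules}\label{secCon}

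The first construction is a geometric form of the derived Zuckerman functor,
applied to a highest weight module of small growth. The point is to prove that
the result is infinite dimensional. We use Beilinson--Bernstein localization and
the Riemann--Hilbert correspondence as presented in \cite{HTT}.

\begin{theorem}\label{thExist}
Let $\fg$ be simple, and assume that $\fk$ contains no regular nilpotent element
of $\fg$. Then there is a simple $(\fg,\fk)$-module $M$ with trivial central
character and $\OO_M=\Oms$.
\end{theorem}
\begin{proof}
We first reduce to the case where
\begin{equation}\label{eqRoot}
\text{for some $\beta\in\Delta$, the weight $\beta|_\ft$ is not a non-zero
multiple of a root of $\fk$.}
\end{equation}
If $K$ has a central element $z\neq1$, replace $K$ by the connected centralizer
of $z$. This larger group is proper and of full rank, so it satisfies
\eqref{eqRoot}. Now let $K$ have trivial center, and suppose that \eqref{eqRoot}
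fails. The semisimple element of a principal $\fsl(2)$-triple of $\fk$ then
takes non-zero even values on all of $\Delta$. Its weighted Dynkin diagram in
$\fg$ has only the label $2$. So the triple is principal in $\fg$, contrary to
our assumption.

Assume \eqref{eqRoot}. Let $T_K$ be the maximal torus of $K$ with Lie algebra
$\ft$, and let $T'$ be the identity component of $T_K\cap\ker\beta$. Choose a
Borel subgroup $B\subset G$, with Lie algebra containing $\fh$, such that
$B_K=B\cap K$ is a Borel subgroup of $K$. Put $\BB=G/B$ and $Z=K/B_K$. No root
of $\fk$ is trivial on $T'$, hence the set $Z^{T'}$ is finite. It contains the
base point.

Let $y_0\in\BB$ be the $\fh$-fixed point of the open Schubert cell, and let $C$
be its orbit under the root subgroup of type $A_1$ corresponding to $\beta$. The
curve $C$ is fixed pointwise by $T'$. Its point $y_1=s_\beta y_0$ is outside the
open cell, so it lies in some Schubert divisor $X$. Note that $C\not\subset X$.
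Let $\mathcal L$ be the simple $B$-equivariant $\mathcal D_\BB$-module with
support $X$. Then $L=\Gamma(\BB,\mathcal L)$ is the simple module with highest
weight $-\alpha$ for a simple root $\alpha$, and $I=\Ann L$ has orbit $\Oms$.

Let $\tilde{\mathcal L}$ be the $K$-equivariant $\mathcal D$-module on
$K\times_{B_K}\BB\simeq Z\times\BB$ induced from $\mathcal L$. Denote by $q$ and
$p$ the projections to $Z$ and $\BB$, and set
\[
M^i=\Gamma(\BB,\mathcal H^ip_+\tilde{\mathcal L}).
\]
These are $(\fg,\fk)$-modules of finite length with trivial central character.
Since $\mathcal D_\BB$-modules have no higher cohomology, they are the de Rham
cohomology groups of $Z$ with coefficients in $q_*\tilde{\mathcal L}$. Locally
on $Z$, a section $z\mapsto k(z)$ of $K\to Z$ identifies $q_*\tilde{\mathcal L}$
with the sheaf of regular $L$-valued functions, on which $u\in U$ acts by
$\mathrm{Ad}\,k(z)^{-1}u$. As $I$ is $G$-stable, it annihilates all $M^i$.

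It is enough to show that some $M^i$ has an infinite dimensional simple
subquotient $M$. Indeed, $\OO_M$ is then a non-zero special orbit in
$\overline{\Oms}$. Suppose there is none. Then all simple subquotients of the
$\mathcal H^ip_+\tilde{\mathcal L}$ are isomorphic to the structure sheaf. So
the Euler characteristic $f(y)$ of the stalk at $y$ of the de Rham complex of
$p_+\tilde{\mathcal L}$ is independent of $y\in\BB$.

Let $m(y)$ be the total dimension of the stalk at $y$ of the intersection
cohomology complex of $X$. These stalks are concentrated in degrees of one
parity. By proper base change we have, up to a sign which we absorb into $f$,
\[
f(y)=\int_{kB_K\in Z}m(k^{-1}y)\,d\chi ,
\]
the integral being taken with respect to the Euler characteristic. For $y\in C$
the integrand is $T'$-invariant, and only the fixed points contribute:
\[
f(y)=\sum_{kB_K\in Z^{T'}}m(k^{-1}y).
\]
By the monotonicity of Kazhdan--Lusztig polynomials, \cite{I}, \cite{BM}, we
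have $m(y')\geq m(y)$ whenever $y'\in\overline{By}$. Hence each summand is at
least as large at $y_1$ as at a generic point of $C$. The summand with $k=1$ is
positive at $y_1$ and zero at a generic point. So $f$ is not constant, a
contradiction.
\end{proof}

The second construction concerns Weyl algebras. It is a quantum version of the
reduction step for symplectic representations in \cite{Kn}, and it extends the
treatment of the principal $\fsl(2)\subset\fsp(4)$ in \cite[Section 10]{PS}.

\begin{lemma}\label{leWeyl}
Let $V$ be a symplectic $\fk$-module and $x\in V$ a highest vector of weight
$\chi\neq0$, where $2\chi$ is not a root. Let $\fl\oplus\fu$ be the parabolic
subalgebra stabilizing $\CC x$. Then $E=\fk x$ is isotropic; put
$V_1=E^\angle/E$. For any $A(V_1)$-module $N_1$ and any $t\in\CC$ there is an
$A(V)$-module $N$ with an isomorphism of $\fl$-modules
\[
N^\fu\simeq\bigoplus_{n\in\ZZ}N_1\otimes\CC_{(t+n)\chi-\rho_\fk+\rho_\fl}.
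\]
\end{lemma}
\begin{proof}
By the assumption on $\chi$ the moment map vanishes at $x$, so $E$ is isotropic.
As an $\fl$-module, $V=E\oplus E^*\oplus V_1$. Let $e_1,\dots,e_d$ be the root
vectors of $\fu$ and $f_1,\dots,f_d$ the opposite root vectors. Then
$x,f_1x,\dots,f_dx$ is a basis of $E$. Put $z_i=x^{-1}(f_ix)$. The localization
$A(V)[x^{-1}]$ is the tensor product of $A(V_1)$ with the differential operators
in $x^{\pm1},z_1,\dots,z_d$. It acts on
\[
N=N_0[[z_1,\dots,z_d]],\qquad N_0=x^{s}\CC[x^{\pm1}]\otimes N_1,\qquad s\in\CC.
\]

The commutators $[e_i,z_j]$ are affine functions of $z$, and their constant
terms form an invertible diagonal matrix. The operator
$e_i-\sum_j[e_i,z_j]\partial_{z_j}$ commutes with all $z_j$. Thus the action of
$\fu$ is a flat connection on the formal disc, and evaluation at $z=0$ is an
isomorphism $N^\fu\to N_0$. An element $\xi\in\fl$ acts as the sum of
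$\chi(\xi)x\partial_x$, the constant $\frac12\operatorname{tr}_E\xi$, its image
in $A(V_1)$, and a vector field in $z$ vanishing at $0$. Since
$\frac12\operatorname{tr}_E=\frac{d+1}2\chi-\rho_\fk+\rho_\fl$, we may take
$s=t-\frac{d+1}2$.
\end{proof}

\section{On Bounded Subalgebras}

\begin{theorem}\label{thCrit}
Let $\fg$ be simple and $\fk\neq\fg$. The following are equivalent:
\begin{itemize}
\item[(a)] $\Oms$ is $K$-coisotropic;
\item[(b)] there is an infinite dimensional simple bounded $(\fg,\fk)$-module
with integral central character;
\item[(c)] there is an infinite dimensional simple multiplicity free
$(\fg,\fk)$-module with integral central character.
\end{itemize}
\end{theorem}
\begin{proof}
Clearly (c) implies (b). If $M$ is as in (b), then $\OO_M$ is special and
non-zero, and Theorem \ref{thKnown} gives (a).

Assume (a). If $\fk$ contains no regular nilpotent element, the module of
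Theorem \ref{thExist} is bounded by Theorem \ref{thKnown}(a). The class of its
annihilator is good: for $\fg\neq G_2$ by Theorem \ref{thSph}, and for $\fg=G_2$
because $\Oms$ is a Richardson orbit. Corollary \ref{corGood} gives (c).

Otherwise $\fk$ contains a principal $\fsl(2)$. If $\fk\simeq\fsl(2)$, then
$2h-2\leq4$ by Lemma \ref{leDim}, so $\fg=\fsl(3)$. By E.~Dynkin's
classification, \cite{D1}, \cite{D2}, the pair $(\fg,\fk)$ is therefore in the
following table. In each case the indicated flag variety of $\fg$ has an open
$K$-orbit $X^\circ$ which is affine and spherical.
\[
\begin{array}{l|l|l}
(\fg,\fk)&\text{flag variety}&X^\circ\\ \hline
(\fsl(2m),\fsp(2m))&\mathrm{Gr}(2,2m)&Sp(2m)/(Sp(2)\times Sp(2m-2))\\
(\fsl(2m+1),\fso(2m+1))&\mathbb P^{2m}&SO(2m+1)/O(2m)\\
(\fsl(7),G_2)&\mathbb P^6&G_2/N(SL(3))\\
(\fso(2m+2),\fso(2m+1))&\text{quadric }Q_{2m}&SO(2m+1)/SO(2m)\\
(\fso(7),G_2),\ (\fso(8),G_2)&\text{quadric }Q_6&G_2/SL(3)\\
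(E_6,F_4)&\text{Cayley plane}&F_4/Spin(9)
\end{array}
\]
The $\fg$-module $\CC[X^\circ]$ is infinite dimensional and multiplicity free,
with trivial central character. It has finite length, being the space of
sections of a holonomic $\mathcal D$-module. One of its simple subquotients
satisfies (c).
\end{proof}

\begin{corollary}\label{corADE}
Let $\fg$ be simple of type $A$, $D$ or $E$. A subalgebra $\fk\neq\fg$ is
bounded if and only if $\Omin$ is $K$-coisotropic.
\end{corollary}
\begin{proof}
The condition is necessary by Theorem \ref{thKnown} and sufficient by Theorem
\ref{thCrit}.
\end{proof}

For simple $\fg$ the conjecture now follows at once. If $M$ is an infinite
dimensional simple bounded module, then either Theorem \ref{thCrit} applies, or
$\OO_M$ is thin and Corollary \ref{corGood} applies. In the general case we must
also deal with ideals of $\fk$ which are embedded diagonally.

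\begin{theorem}\label{thConj}
Let $\fg$ be any reductive Lie algebra and $\fk$ a reductive in $\fg$
subalgebra. Then $\fk$ is bounded if and only if there is an infinite
dimensional simple multiplicity free $(\fg,\fk)$-module.
\end{theorem}
\begin{proof}
Let $M$ be an infinite dimensional simple bounded module, and suppose that no
infinite dimensional simple multiplicity free module exists. Then none exists
for the image of $\fk$ in any quotient of $\fg$ either. Let $\fg_j$ be the
simple ideals of $\fg$ and $\fk_j\subset\fg_j$ the projections of $\fk$. The
ideal $\Ann M$ is generated by primitive ideals $I_j\subset U(\fg_j)$, and
$\OO_M=\prod_j\OO_j$. By Lemma \ref{leMove} we may change each $I_j$ within its
class. So we may assume that the ideals $\fg_j$ with $\OO_j=0$ act trivially,
and discard them. Each $\OO_j$ is $K$-coisotropic by Theorem \ref{thKnown}(c).
Hence Theorem \ref{thCrit} shows that
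\begin{equation}\label{eqThin}
\OO_j\text{ is thin whenever }\fk_j\neq\fg_j.
\end{equation}

By Corollary \ref{corGood}, the class of some $I_i$ is not good. Then
$\fk_i=\fg_i$ by \eqref{eqThin} and Theorem \ref{thSph}. Thus $\fk$ has a simple
ideal $\fs$ which projects isomorphically onto $\fg_i$. Let $S\subset K$ be the
corresponding subgroup, and let $\mu_j:\fg_j^*\to\fs^*$ be the moment maps. We
identify $\fs^*$ with $\fs$ and $\fg_i$, so that $\mu_i$ is the identity.

\emph{Step 1: $\fs$ projects non-trivially to exactly one other ideal $\fg_j$.}
By Theorem \ref{thKnown}(b) there is a point $(x_j)\in\OO_M$ with
$\sum_j\mu_j(x_j)=0$. So $\mu_j\neq0$ for some $j\neq i$. Suppose that
$\mu_l\neq0$ for a third index $l$. The Poisson bracket of the $K$-invariants
$(\mu_i,\mu_j)$ and $(\mu_i,\mu_l)$ is $\pm(\mu_i,[\mu_j,\mu_l])$. It does not
vanish on $\OO_M$, because each of the three images spans $\fs$. This
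contradicts Theorem \ref{thKnown}(c).

Put $Y=\overline{\mu_j(\OO_j)}$. This is a closed $S$-stable cone in $\fs$, and
it contains $\OO_i$ since $\mu_j(x_j)=-x_i$. The algebra
$\CC[\overline{\OO_i}\times Y]^S$ embeds in $\CC[\overline{\OO_M}]^K$, so it is
Poisson commutative. Hence
\begin{equation}\label{eqY}
\OO_i\times\OO'\text{ is $S$-coisotropic for every nilpotent orbit }\OO'\subset Y.
\end{equation}
If $Y$ contains a semisimple element $y$, it also contains the nilradical
$\mathfrak n$ of any parabolic subalgebra with Levi part $\fs^y$. Indeed,
$ty+\mathfrak n$ consists of conjugates of $ty$ for $t\neq0$.

\emph{Step 2: reduction to two cases.} A simple subbimodule of $U(\fs)/I_i$ is a
simple $(\fs\oplus\fs,\fs)$-module with orbit $\OO_i\times\OO_i$. By \eqref{eqY}
and Theorem \ref{thKnown}(a), (b), the orbit $\OO_i$ is spherical. So $I_i$
falls under case (a) or (b) of Theorem \ref{thSph}.

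If $\fk_j=\fg_j$, the image of $\fk$ in $\fg_i\oplus\fg_j\simeq\fs\oplus\fs$ is
the diagonal. A quantization of the multiplicity free algebra $\CC[\Omin]$, as
in Lemma \ref{leGood}, is an infinite dimensional Harish-Chandra bimodule of
finite length. One of its simple subquotients contradicts our assumption. So
$\fk_j\neq\fg_j$, and $\OO_j$ is thin.

If $\fg_j$ is exceptional, it follows that $\fg_j=F_4$, $\fs=\fsp(6)$ and
$\fk_j\subset\fsp(6)\oplus\fsl(2)$. The last subalgebra has a simple module with
orbit $\Omin=\OO_j$, namely D.~Vogan's minimal representation, \cite{V}. This
module is bounded for $\fk_j$ by Theorem \ref{thKnown}(a), and Corollary
\ref{corGood} gives a contradiction. Thus either $\fg_j=\fso(V)$, or
$\fg_j=\fsp(V)$ and $\OO_j$ is minimal.

Let $\nu\neq\pm\nu'$ be non-zero weights of $\fs$ in $V$. Then $\nu+\nu'$ in the
orthogonal case, and $2\nu$ in the symplectic case, is the restriction of a long
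root of $\fg_j$. By Lemma \ref{leSS} it lies in $Y$, unless it is a root of
$\fs$.

\emph{Step 3: the case $\fs=F_4$.} The short roots are weights of $V$. Taking
two of them at an angle $\pi/3$, we find a non-zero semisimple element in $Y$.
So $Y$ contains a non-zero Richardson orbit, whose dimension is at least $30$.
As $28+30>2b_\fs=56$, this contradicts \eqref{eqY} and Lemma \ref{leDim}.

\emph{Step 4: the case $\fs=\fsp(2m)$, $m\geq3$.} We claim that every nilpotent
element of $Y$ has square zero. Otherwise $Y\cap\fsp(6)$ contains one of the
orbits $(3,3)$, $(4,1,1)$, of dimension $14$. Also $\overline{\OO_i}\cap\fsp(6)$
contains the orbit $(2,2,2)$, of dimension $12$. The $Sp(6)$-invariants of two
elements of $\fsp(6)$ are generated by traces of words, so they extend to
$S$-invariants. Apply Lemma \ref{leRes} to $\fs\oplus\fs$ and the involution
$\mathrm{diag}(1_6,-1_{2m-6})$. We find that the product of the two orbits is
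$Sp(6)$-coisotropic. This is impossible, since $12+14>24$.

A non-zero nilradical in $\fsp(2m)$ consists of matrices of square zero only if
the Levi part is $\fgl(m)$ or $\fgl(1)\oplus\fsp(2m-2)$. Writing
$\omega_l=\eps_1+\dots+\eps_l$, we conclude that
\begin{equation}\label{eqSS}
\text{each semisimple element of $Y$ is conjugate to a multiple of $\omega_1$ or
$\omega_m$.}
\end{equation}
Any non-trivial simple $\fs$-module other than $V_{\omega_1}$ has $\omega_2$ or
$\omega_3$ as a weight.

Let $\fg_j=\fso(V)$. If $\omega_2$ or $\omega_3$ is a weight of $V$, then
$2\eps_1+\eps_2+\eps_3\in Y$, contradicting \eqref{eqSS}. Otherwise $V$ contains
two isotropic copies $V',V''$ of $V_{\omega_1}$ in duality. The subspaces
$\Lambda^2V'$ and $\Lambda^2V''$ of $\fso(V)$ are orthogonal to $\fs$. Lemma
\ref{leSS} gives $\omega_2\in Y$, again contradicting \eqref{eqSS}.

Let $\fg_j=\fsp(V)$. By \eqref{eqSS}, neither $\omega_2$ nor $\omega_1+\omega_2$
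is a weight of $V$, and $\omega_3$ can be a weight only if $m=3$. So $V$ is an
orthogonal sum of a trivial module, copies of $V_{\omega_1}$ and, if $m=3$,
copies of $V_{\omega_3}$. The cone $Y$ is the closure of the sum of the moment
images of these summands. Suppose that $V_{\omega_3}$ does not occur and
$V_{\omega_1}$ occurs $p$ times. Then $Y$ consists of all elements of rank at
most $p$. As $\OO_i\subset Y$, we have $p\geq3$. Hence $Y$ contains the orbit
$(4,1^{2m-4})$, contradicting the claim. So $m=3$ and $V_{\omega_3}$ occurs. Its
moment image contains $\omega_3$. If there were another non-trivial summand, $Y$
would contain $\omega_3+y$ for all $y$ of rank one. It would then contain
$\eps_1+\eps_2+t\eps_3$ for all $t$, contradicting \eqref{eqSS}.

Thus $V$ is the sum of $V_{\omega_3}$ and a trivial module. By the last
statement of Theorem \ref{thSph}, we may take for $I_j$ the kernel of
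$U(\fg_j)\to A(V)$. Let $\fs_j\subset\fg_j$ be the image of $\fs$. The center of
$U(\fs_j)$ acts on $M$ through its image in $A(V_{\omega_3})^\fs$. The latter is
a polynomial ring in one variable, since $\CC[V_{\omega_3}]^\fs$ is generated by
one quartic. So the central characters which factor through this image form an
irreducible variety of dimension at most one. By Lemma \ref{leWeyl}, in which
now $V_1=0$, this variety contains the central characters of all highest weights
$t\omega_3$, $t\in\CC$. These form a closed curve, so there are no others.

Finally, a simple $(\fg_i\oplus\fs_j)$-subquotient of $M$ is a Harish-Chandra
bimodule, as the diagonal $\fs$ acts locally finitely. Its two central
characters therefore agree modulo the weight lattice, up to the Weyl group. Hence
the class of $I_i$ has $\Lambda=(t,t,t)+\ZZ^3$ for some $t$. This contradicts
condition (b) of Theorem \ref{thSph}.
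\end{proof}

\section{Classification of bounded maximal subalgebras}

\begin{theorem}\label{thMax}
Let $\fg$ be simple and let $\fk$ be a reductive in $\fg$ subalgebra which is a
maximal subalgebra. Then $\fk$ is bounded if and only if $r_\fg\leq b_\fk$ and
$(\fg,\fk)$ is not one of the following pairs:
\begin{itemize}
\item[(1)] $(\fso(pq),\fso(p)\oplus\fso(q))$ with $p,q\geq3$, or
$(\fso(4pq),\fsp(2p)\oplus\fsp(2q))$ with $p,q\geq2$;
\item[(2)] $(\fsp(2mp),\fsp(2m)\oplus\fso(p))$ with $p\geq3$ odd and
$p\neq2m+1$;
\item[(3)] $(F_4,G_2\oplus\fsl(2))$.
\end{itemize}
The embeddings in \textup{(1)} and \textup{(2)} are given by tensor products.
\end{theorem}

The rest of the section is the proof. The inequality is necessary by
\cite[Corollary 4.6]{PS}. Types $A$ and $G_2$ are covered by
\cite[Theorems 6.3 and 7.1]{PS}, and the pair $(\fso(7),G_2)$ by the proof of
Theorem \ref{thCrit}. Symmetric subalgebras are bounded, \cite[Section 6]{PS}.
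In the simply laced case, where \cite{PS} refers in part to unpublished work,
this also follows from Corollary \ref{corADE} and \cite[Theorem 23]{Ko}, which
says that symmetric subgroups act coisotropically on $\Omin$. By Dynkin's lists,
\cite{D1}, \cite{D2}, and Weyl's dimension formula, all other maximal pairs with
$r_\fg\leq b_\fk$ are among those treated below.

\subsection{The orthogonal case and type $E$.}
Consider first a pair (1), acting on $V_1\otimes V_2$. Choose non-degenerate
subspaces $V_i'\subset V_i$, of dimension $3$ if the $V_i$ are orthogonal and of
dimension $4$ if they are symplectic. Let $\Gamma$ be generated by the two
involutions equal to $1$ on $V_i'$ and to $-1$ on its orthogonal complement.
Then $\fg'=\fso(V_1'\otimes V_2')$ is an ideal of $\fg^\Gamma$. The invariants
on $\fg'$ of the two full isometry groups are spanned by complete contractions,
so they extend to $K\Gamma$-invariants on $\fg$. The invariants of the identity
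component $K'$ are algebraic over them. If $\fk$ were bounded, Theorem
\ref{thKnown} and Lemma \ref{leRes} would therefore show that the minimal orbit
of $\fg'$ is $K'$-coisotropic. Lemma \ref{leDim} would give $6\leq4$,
respectively $13\leq12$. So the pairs (1) are not bounded.

The other pairs are listed in the table. For each of them we give a subsystem
$\Phi$ as in Lemma \ref{leSS} with $\dim\fa+n(\fa)=r_\fg$. They are then bounded
by Corollary \ref{corADE}.
\[
\begin{array}{c|l|l|c|l|c}
&\fg&\fk&\dim\fa&\text{roots of $\fk$ orthogonal to $\fa$}&n(\fa)\\ \hline
\text{(i)}&\fso(4m)&A_1+C_m&1&A_1+C_{m-2}&4m-4\\
&\fso(16)&B_4&1&A_2+A_1&12\\
&E_7&A_1+F_4&1&B_3&16\\ \hline
\text{(ii)}&E_6&3A_2&2&\text{none}&9\\
&E_7&A_2+A_5&2&3A_1&15\\
&E_8&A_2+E_6&2&D_4&27\\
&E_8&A_8&2&3A_2&27\\ \hline
\text{(iii)}&\fso(8)&A_2&2&\text{none}&3\\
&\fso(14)&C_3&2&\text{none}&9\\
&\fso(26)&F_4&2&A_2&21\\ \hline
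\text{(iv)}&E_6&G_2+A_2&2&\text{none}&9\\
&E_7&G_2+C_3&2&\text{none}&15\\
&E_8&G_2+F_4&2&A_2&27
\end{array}
\]

In (i), $\fk^\perp$ is $\CC^3\otimes V_{\omega_2}$, $\Lambda^3\CC^9$ or
$\CC^3\otimes\CC^{26}$. Take $\Phi=\{\pm\beta\}$, where $\beta$ restricts to the
highest weight of $\fk^\perp$.

In (ii), $\fk$ has full rank and $\fk^\perp=E\oplus E^*$, where $E$ is
$\CC^3\otimes\CC^3\otimes\CC^3$, $\CC^3\otimes\Lambda^2\CC^6$,
$\CC^3\otimes\CC^{27}$ or $\Lambda^3\CC^9$. Take three weights of $E$ with sum
zero, and their negatives.

For (iii) and (iv), let $\ff=A_2,C_3,F_4$, and let $V$ be its orthogonal module
of dimension $8$, $14$, $26$. Choose non-zero weights $\nu_1,\nu_2,\nu_3$ of $V$
with sum zero. In (iii) their weight spaces span an isotropic subspace of $V$.
Take the subalgebra $\fsl(3)\subset\fso(V)$ acting on it. Its roots restrict to
the weights $\nu_i-\nu_j$, which are too long to be roots of $\ff$.

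In (iv), $\fk^\perp=\CC^7\otimes V$. Let $\gamma_1,\gamma_2,\gamma_3$ be short
roots of $G_2$ with sum zero, and let $\beta_i\in\Delta$ restrict to
$\gamma_i+\nu_i$ for $i=1,2$. If roots of $\fg$ have squared length $2$, then
$|\gamma_i|^2=\frac23$ and $|\nu_i|^2=1$. So the component of $\beta_i$
orthogonal to $\ft$ has squared length $\frac13$, and the integer
$(\beta_1,\beta_2)$ differs from $-\frac56$ by at most $\frac13$. Hence it
equals $-1$, and $\beta_1,\beta_2$ generate the required subsystem.

\subsection{The symplectic case.}
For $\fg$ not of type $A$, the Joseph ideal is a maximal ideal of $U$ with orbit
$\Omin$, \cite{J2}. For $\fsp(V)$ it is the kernel of $U\to A(V)$.

\begin{lemma}\label{leFin}
Let $\fk$ be semisimple and let $N$ be a $\fg$-module annihilated by the Joseph
ideal. Assume that the $\fk$-singular vectors of $N$ form a direct sum of one
dimensional weight spaces, whose set of weights is $\nu-\rho_\fk+\Xi$ for a
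subgroup $\Xi\subset\ft^*$. If $\nu$ is regular dominant integral and
$s_\alpha\nu-\nu\notin\Xi$ for all simple roots $\alpha$ of $\fk$, then $\fk$ is
bounded.
\end{lemma}
\begin{proof}
Let $v$ be singular of weight $\nu-\rho_\fk$. The vector
$f_\alpha^{(\nu,\check\alpha)}v$ is singular of weight $s_\alpha\nu-\rho_\fk$,
hence zero. So $v$ is $\fk$-finite, and $Uv$ is a multiplicity free
$(\fg,\fk)$-module. Its simple quotients are annihilated by the Joseph ideal, so
they are infinite dimensional.
\end{proof}

Let $\fg=\fsp(V)$. Apply Lemma \ref{leWeyl} to $(\fk,V)$, then to $(\fl,V_1)$,
and so on. Suppose that we reach the zero module after using linearly
independent weights $\chi_1,\dots,\chi_q$, and let $\fl$ now denote the last
Levi subalgebra. For any $\nu\in\rho_\fl+\sum\CC\chi_i$ we obtain an
$A(V)$-module whose singular vectors are as in Lemma \ref{leFin}, with
$\Xi=\sum\ZZ\chi_i$. In each of the following cases the indicated $\nu$
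satisfies the remaining conditions of that lemma, so $\fk$ is bounded.
\begin{itemize}
\item $(\fk,\dim V)=(A_1,4)$, $(C_3,14)$, $(A_5,20)$, $(D_6,32)$, $(E_7,56)$.
Here $\fk x$ is Lagrangian, $q=1$ and $\fl$ is a maximal Levi subalgebra. Take
$\nu=\rho_\fk$.
\item $(\fk,\dim V)=(B_6,64)$. Here $V_1=\Lambda^3\CC^6$, $q=2$ and
$\fl=\fgl(3)\oplus\fgl(3)$. Take $\nu=\rho_\fk$.
\item $\fk=\fsp(2m)\oplus\fso(p)$, where $p$ is even or $p=2m+1$. Each step
replaces $(m,p)$ by $(m-1,p-2)$. In the standard coordinates of the two factors
$\chi_i=\eps_i+\delta_i$, and $\rho_\fl$ has integer coordinates. Take
$\nu=\rho_\fl+\sum c_i\chi_i$ with integers $c_1>\dots>c_q\gg0$.
\end{itemize}

It remains to consider a pair (2); put $p=2n+1$. The projective space
$\mathbb P(V)$ is not $K$-spherical, by V.~Kac's list \cite{Ka}. Hence its
Richardson orbit $\Oms$ is not $K$-coisotropic, \cite[Section 2]{AP}. If $\fk$
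were bounded, Theorem \ref{thSph} and Lemma \ref{leMove} would thus give a
non-zero $(\fg,\fk)$-module annihilated by the Joseph ideal. By the
correspondence of central characters for dual pairs, \cite{Pr}, the centers of
$U(\fsp(2m))$ and $U(\fso(p))$ have the same image in $A(V)$. Moreover, the
central character of the factor of larger rank is obtained from that of the
other by appending the coordinates $\frac12,\frac32,\dots,|m-n|-\frac12$. As
$m\neq n$, the two central characters cannot both be integral. So no finite
dimensional $\fk$-type can occur, and $\fk$ is not bounded.

Note that $\Omin$ is $K$-coisotropic for the pairs (2), \cite{Kn}. So Corollary
\ref{corADE} does not extend to type $C$.

\subsection{The case of $F_4$.}
A long root $\beta$ defines a grading $\fg=\bigoplus_{|i|\leq2}\fg(i)$, with
$\fg(0)=\CC\check\beta\oplus\fsp(6)$ and $\fg(1)\simeq V_{\omega_3}$. By
\cite{J1}, \cite{J2}, the Joseph ideal is the kernel of a homomorphism
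$U\to\CC[x^{\pm1},\partial_x]\otimes A(\fg(1))$ which sends $v\in\fg(1)$ to
$xv$, sends $\check\beta$ to $x\partial_x+\frac12$, and is the standard map on
$\fsp(6)$.

Let $\fk=\fsl(3)\oplus\fsl(3)$. Then $\fk^\perp$ is the sum of
$\CC^3\otimes S^2\CC^3$ and its dual. Take $\beta=\eps_1+2\delta_1$,
$\fl=\fk\cap\fg(0)$ and $\fu=\fk\cap\fg(1)$. The space $\fu$ is isotropic of
dimension $4$, and $V_1=\fu^\angle/\fu\simeq\CC^2\otimes S^2\CC^2$ has highest
weight $\beta'=-\eps_3-2\delta_3$. Let $N_1$ be an $A(V_1)$-module given by
Lemma \ref{leWeyl} for $\fl\cap\fsp(6)$; one step suffices. Let $F$ be the
simple $A(\fu\oplus\fu^*)$-module generated by a vector annihilated by $\fu$.
The weight of this vector is the restriction of $\rho_\fl-\rho_\fk$. Hence the
singular vectors of $x^t\CC[x^{\pm1}]\otimes F\otimes N_1$ are as in Lemma
\ref{leFin}, with $\Xi=\ZZ\beta+\ZZ\beta'$ and with any prescribed
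$\nu\in\CC\beta+\CC\beta'$. This plane contains no root of $\fk$, and
$\nu=\beta+\beta'$ is regular dominant integral. So $\fk$ is bounded.

Finally, let $\fk=G_2\oplus\fsl(2)$, so that $\fk^\perp=\CC^7\otimes\CC^5$.
Suppose that $M$ is an infinite dimensional simple bounded module. Since
$2b_\fk=20<\dim\Oms$, we have $\OO_M=\Omin$. By Theorem \ref{thKnown}(b),
$\overline{\Omin}\cap\fk^\perp$ contains an irreducible closed $K$-stable cone
$C$ of dimension $8$. It contains a highest vector $v$ of $\fk^\perp$. The space
$E=[\fk,v]$ is isotropic of dimension $7$ in the $16$-dimensional space
$T_v\Omin$. The tangent cone of $C$ at $v$ lies in $E^\angle$ and is stable
under translation by $E$. So it defines a non-empty finite $K_v$-stable set of
lines in the plane $E^\angle/E$. Therefore the long root subalgebra
$\fsl(2)\subset G_2$ which annihilates $v$ acts trivially on this plane. As
$T_v\Omin/E^\angle\simeq E^*$, the natural $\fsl(2)$-module has even
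multiplicity in $T_v\Omin$.

On the other hand, this $\fsl(2)$ has Dynkin index one in $F_4$. It is therefore
conjugate under $G_v$ to a long root subalgebra of the Levi factor $\fsp(6)$ of
$\fg_v$. As an $\fsp(6)$-module, $T_v\Omin$ is the sum of $V_{\omega_3}$ and two
trivial modules, so the multiplicity in question is $5$. This contradiction
shows that the pair (3) is not bounded, and completes the proof of Theorem
\ref{thMax}. \qed

\begin{thebibliography}{HTT}

\bibitem[AP]{AP} R. Avdeev, A. Petukhov, Spherical actions on flag varieties,
Sb. Math. \textbf{205} (2014), 1223--1263.

\bibitem[BM]{BM} T. Braden, R. MacPherson, From moment graphs to intersection
cohomology, Math. Ann. \textbf{321} (2001), 533--551.

\bibitem[BV]{BV} D. Barbasch, D. Vogan, Primitive ideals and orbital integrals
in complex classical groups, Math. Ann. \textbf{259} (1982), 153--199; Primitive
ideals and orbital integrals in complex exceptional groups, J. Algebra
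\textbf{80} (1983), 350--382.

\bibitem[Ca]{Ca} R. Carter, Finite groups of Lie type: conjugacy classes and
complex characters, Wiley, 1985.

\bibitem[CM]{CM} D. Collingwood, W. McGovern, Nilpotent orbits in semisimple Lie
algebras, Van Nostrand Reinhold, 1993.

\bibitem[Co]{Co} N. Conze, Alg\`ebres d'op\'erateurs diff\'erentiels et
quotients des alg\`ebres enveloppantes, Bull. Soc. Math. France \textbf{102}
(1974), 379--415.

\bibitem[D1]{D1} E. B. Dynkin, Maximal subgroups of the classical groups, Amer.
Math. Soc. Transl. (2) \textbf{6} (1957), 245--378.

\bibitem[D2]{D2} E. B. Dynkin, Semisimple subalgebras of semisimple Lie
algebras, Amer. Math. Soc. Transl. (2) \textbf{6} (1957), 111--244.

\bibitem[HTT]{HTT} R. Hotta, K. Takeuchi, T. Tanisaki, $D$-modules, perverse
sheaves, and representation theory, Progr. Math. 236, Birkh\"auser, 2008.

\bibitem[I]{I} R. Irving, The socle filtration of a Verma module, Ann. Sci.
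\'Ecole Norm. Sup. \textbf{21} (1988), 47--65.

\bibitem[J1]{J1} A. Joseph, Minimal realizations and spectrum generating
algebras, Comm. Math. Phys. \textbf{36} (1974), 325--338.

\bibitem[J2]{J2} A. Joseph, The minimal orbit in a simple Lie algebra and its
associated maximal ideal, Ann. Sci. \'Ecole Norm. Sup. \textbf{9} (1976), 1--29.

\bibitem[J3]{J3} A. Joseph, On the associated variety of a primitive ideal,
J. Algebra \textbf{93} (1985), 509--523.

\bibitem[Ja]{Ja} J. C. Jantzen, Einh\"ullende Algebren halbeinfacher
Lie-Algebren, Springer, 1983.

\bibitem[Ka]{Ka} V. G. Kac, Some remarks on nilpotent orbits, J. Algebra
\textbf{64} (1980), 190--213.

\bibitem[Ki]{Ki} M. Kitagawa, Uniformly bounded multiplicities, polynomial
identities and coisotropic actions, arXiv:2109.05555.

\bibitem[Kn]{Kn} F. Knop, Classification of multiplicity free symplectic
representations, J. Algebra \textbf{301} (2006), 531--553.

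\bibitem[Ko]{Ko} T. Kobayashi, Multiplicity in restricting minimal
representations, arXiv:2204.05079.

\bibitem[KV]{KV} M. Kashiwara, M. Vergne, On the Segal--Shale--Weil
representations and harmonic polynomials, Invent. Math. \textbf{44} (1978),
1--47.

\bibitem[L1]{L1} I. Losev, On fibers of algebraic invariant moment maps,
Transform. Groups \textbf{14} (2009), 887--930.

\bibitem[L2]{L2} I. Losev, Deformations of symplectic singularities and orbit
method for semisimple Lie algebras, Selecta Math. \textbf{28} (2022),
arXiv:1605.00592.

\bibitem[La]{La} T. Y. Lam, A first course in noncommutative rings, Springer,
1991.

\bibitem[P1]{P1} A. Petukhov, Bounded reductive subalgebras of
$\mathfrak{sl}_n$, Transform. Groups \textbf{16} (2011), arXiv:1007.1338.

\bibitem[P2]{P2} A. Petukhov, On annihilators of bounded $(\fg,\fk)$-modules,
J. Lie Theory \textbf{28} (2018), arXiv:1710.03737.

\bibitem[Pa]{Pa} D. Panyushev, Complexity and nilpotent orbits, Manuscripta
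Math. \textbf{83} (1994), 223--237.

\bibitem[Pr]{Pr} T. Przebinda, The duality correspondence of infinitesimal
characters, Colloq. Math. \textbf{70} (1996), 93--102.

\bibitem[PS]{PS} I. Penkov, V. Serganova, Bounded generalized Harish-Chandra
modules, arXiv:0710.0906 (we use the numbering of this version). See also Ann.
Inst. Fourier \textbf{62} (2012), 477--496, and J. Lie Theory \textbf{20}
(2010), 581--615.

\bibitem[V]{V} D. Vogan, Singular unitary representations, in Lecture Notes in
Math. 880, Springer, 1981, 506--535.

\end{thebibliography}
\end{document}
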